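\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\I}{\mathcal I}
\newcommand{\C}{\mathcal C}
\newcommand{\HH}{\mathcal H}
\newcommand{\s}{\underline{s}}
\DeclareMathOperator{\hgt}{ht}

\title{Shelling twisted involutions and their atoms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Incitti conjectured that every interval in the Bruhat order on the involutions of a Coxeter group is EL-shellable. Hultman proved that these intervals are PL spheres, also for twisted involutions, and left their shellability open. We prove two theorems that hold for every Coxeter group and every twist. First, an interval is shellable as soon as its \emph{critical} subintervals are: those whose top acts as a reflection, and whose bottom as the negative of a reflection, on the span of the roots labeling the subinterval. Second, every bounded part of the Bruhat filter generated by the atoms of a twisted involution is shellable. The first theorem gives shellability for all finite Weyl groups, and the second gives it for critical intervals of unbounded length. The general conjecture remains open.
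\end{abstract}

\maketitle

\section{Introduction}

Let $(W,S)$ be a Coxeter system of finite rank, and let $\theta$ be an automorphism of $W$ with $\theta(S)=S$ and $\theta^2=1$. The \emph{twisted involutions} are the elements of
$\I=\{x\in W \mid \theta(x)=x^{-1}\}$.
Richardson and Springer \cite{RS} related the Bruhat order on $\I$ to closures of Borel orbits in symmetric varieties. When $\theta$ interchanges the factors of $W'\times W'$, the poset $\I$ is the Bruhat order of $W'$. Its intervals are CL-shellable by work of Bj\"orner and Wachs \cite{BW}, and EL-shellable by work of Dyer \cite{Dyer93}.

Incitti \cite{Incitti} proved EL-shellability for $\theta=1$ in types $A$, $B$ and $D$, and conjectured it for all Coxeter groups. Hultman showed that every open interval of $\I$ is a homology sphere modulo $2$ \cite{H05}, and then that it is a PL sphere \cite{H07}. These arguments do not give shellings. See \cite[Section 8]{AHH} for a later account of the problem.

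Our aim is to locate the difficulty. To an interval of $\I$ we attach the span $U$ of the roots labeling the corresponding interval of $W$. Both endpoints act on $U$ as linear involutions. We call the interval \emph{critical} if the top acts as a reflection and the bottom as the negative of a reflection (Definition \ref{critical}).

\begin{theorem}\label{main1}
An interval of $\I$ is shellable if all of its critical subintervals are shellable.
\end{theorem}

In a finite Weyl group, critical intervals are dihedral or have length at most two. So all intervals of $\I$ are shellable there, including in the exceptional types (Corollary \ref{weyl}).

Our second theorem concerns the map $\pi:W\to\I$ given by the Demazure product $\pi(b)=\theta(b)^{-1}*b$. The shortest elements of $\pi^{-1}(u)$ are known as the \emph{atoms} of $u$ \cite{HMP}; they are the minimal elements of $\{b\mid \pi(b)\geq u\}$. For $u\in\I$ and $y\in W$ with $\pi(y)\geq u$, put
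\[
\HH(u,y)=\{\hat 0\}\cup\{b\in W\mid b\leq y,\ \pi(b)\geq u\},
\]
with the Bruhat order and a new least element $\hat0$.

\begin{theorem}\label{main2}
$\HH(u,y)$ is graded and shellable.
\end{theorem}

If $W$ is finite with longest element $w_0$, then $\HH(w_0,w_0)$ is the poset of self-dual Bruhat intervals $[\theta(b)w_0,b]$. For $W'\times W'$ it is the poset of all Bruhat intervals of $W'$, which Williams \cite{Williams} proved EL-shellable. The posets $\HH(\pi(y),y)$ are themselves intervals of twisted involutions in a larger group, and they include critical intervals of unbounded length.

These results fall short of Incitti's conjecture in two ways: we do not shell every critical interval, and our shellings are not given by EL-labelings.

The proofs sweep an interval by a line of linear functionals, in the spirit of Bruggesser and Mani \cite{BM}. The functionals must respect the involution, so they are not generic and ties occur. We show that the tied parts can be shelled independently. To do so we adapt an argument of Williams \cite{Williams}, who placed the reflections of a parabolic subgroup at one end of a reflection order and spliced increasing chains. Studying $\I$ as a set of fixed points follows Hultman \cite{H05}.

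Sections \ref{top} and \ref{bruhat} collect what we need about shellings and reflection orders, and Section \ref{inv} transfers this material to $\I$. Theorems \ref{main1} and \ref{main2} are proved in Sections \ref{sec:main1} and \ref{sec:main2}.

\section{Background on shellings}\label{top}

From now on, an \emph{atom} of an interval means an element covering its bottom.

Let $\C$ be a set of maximal chains in a finite graded poset. Two chains of $\C$ are \emph{neighbors} if they differ in exactly one element. A total order on $\C$ is a \emph{shelling} if, whenever $C'$ precedes $C$, some neighbor of $C$ precedes $C$ and contains $C\cap C'$. A poset is \emph{shellable} if the set of all its maximal chains has a shelling.

Given a total order on $\C$ and a chain $F$, call $C\in\C$ \emph{$F$-minimal} if $C$ contains $F$ and no earlier neighbor of $C$ does. The following criterion is standard; compare \cite{Kalai}.

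\begin{lemma}\label{local}
A total order on $\C$ is a shelling if and only if, for every chain $F$, at most one member of $\C$ is $F$-minimal.
\end{lemma}

\begin{proof}
The first chain containing $F$, if there is one, is $F$-minimal. In a shelling, every later chain containing $F$ has an earlier neighbor containing $F$. For the converse, take $F=C\cap C'$.
\end{proof}

\section{Background on reflection orders}\label{bruhat}

Let $V$ be the geometric representation of $W$, with its basis of simple roots $\alpha_s$. Let $\Phi$ be the set of roots, $\Phi^+$ the positive ones, and $\hgt\in V^*$ the sum of the coordinates. We write $[u,w]_W$ for a Bruhat interval of $W$. We label a cover $x\lessdot xs_\beta$ by $\beta\in\Phi^+$, and an atom by the cover leading to it.

A \emph{reflection order} is a total order on $\Phi^+$ in which a root that is a positive combination of two others lies between them. The reverse of a reflection order is again one.

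\begin{proposition}[Dyer \cite{Dyer91,Dyer93}]\label{dyer}
Fix a reflection order. Each interval $[u,w]_W$ has a unique maximal chain with increasing labels, and this chain is lexicographically first. This holds whether chains are read upward or downward. The labels of an interval of length two lie in a plane.
\end{proposition}

For $\lambda\in V^*$, we call a label $\beta$, or an atom with that label, \emph{negative}, \emph{zero} or \emph{positive} according to the sign of $\lambda(\beta)$. Order $\Phi^+$ by $\lambda(\beta)/\hgt(\beta)$, breaking ties lexicographically by the coordinates of $\beta/\hgt(\beta)$. This is a reflection order in which negative labels come first and positive labels last. We use it in the next two proofs.

\begin{lemma}\label{contractible}
If some but not all atoms of $[u,w]_W$ are negative, then the set of $x<w$ lying weakly above a negative atom has contractible order complex.
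\end{lemma}

\begin{proof}
List the atoms $a_1,\dots,a_m$ in the order of their labels $\beta_1,\dots,\beta_m$, and put $N_j=\bigcup_{i\leq j}[a_i,w)_W$. We show that $N_j$ is contractible for $1\leq j<m$, by induction on the length of the interval and then on $j$.

Each $[a_j,w)_W$ is a cone. Let $1<j<m$ and $a_j<x\leq w$. By Proposition \ref{dyer}, $x$ lies above an earlier atom exactly when $[a_j,x]_W$ has an atom whose label precedes $\beta_j$. Apply this with $x=w$ to our order and to its reverse. It follows that $[a_j,w]_W$ has atoms with labels on both sides of $\beta_j$. Hence $N_{j-1}\cap[a_j,w)_W$ is contractible by induction, and so is $N_j$.
\end{proof}

Let $U(u,w)$ be the span of the labels of $[u,w]_W$. The labels on neighboring maximal chains have the same span, and by shellability any two maximal chains are joined by a sequence of neighbors. So the labels on any one maximal chain span $U(u,w)$. We say that $z\geq u$ is \emph{$\lambda$-flat over $u$} if $\lambda$ vanishes on $U(u,z)$.

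The following lemma adapts the splicing argument of \cite[Sections 3 and 6]{Williams}, with the zero labels in the role of the parabolic subgroup.

\begin{lemma}\label{flat}
Let $u\leq w$ in $W$, and let $\lambda\in V^*$.
\begin{enumerate}
\item If $z\in[u,w]_W$ is $\lambda$-flat over $u$, then $[u,w]_W$ has a negative atom if and only if $[z,w]_W$ has one.
\item If $[u,w]_W$ has no negative atom, then it has a greatest element that is $\lambda$-flat over $u$.
\item The labels of the atoms of $[u,w]_W$ span $U(u,w)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $z$ be flat over $u$, and suppose that $[z,w]_W$ has no negative atom. Its increasing chain has zero labels up to some element $z^*$, and positive labels afterwards. Then $z^*$ is flat over $u$. The increasing chain of $[u,z^*]_W$, followed by these positive steps, is therefore the increasing chain of $[u,w]_W$. Thus $[u,w]_W$ has no negative atom, and $z^*$ does not depend on $z$.

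Conversely, let $z^+$ be a negative atom of $[z,w]_W$, and let $u\leq z^-\lessdot z$. The chain $z^-\lessdot z\lessdot z^+$ is not increasing, so the other atom of $[z^-,z^+]_W$ is not positive. It is not zero either, since the labels of the two atoms span a plane containing a negative label. So $[z^-,w]_W$ has a negative atom. Repeating this down to $u$ proves (1). The element $z^*$ now proves (2).

Finally, suppose that $\lambda$ vanishes on the labels of all atoms. By (1) for $\pm\lambda$, the same holds in $[a,w]_W$ for any atom $a$. By induction $\lambda$ vanishes along a maximal chain, which gives (3).
\end{proof}

\section{The poset $\I$ and its critical intervals}\label{inv}

We write $[u,w]$, with no subscript, for an interval of $\I$. For $x\in\I$ and $s\in S$, put $x\s=xs$ if $\theta(s)xs=x$, and $x\s=\theta(s)xs$ otherwise. We call $s$ a \emph{descent} of $x$ if $xs<x$, and an \emph{ascent} otherwise.

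\begin{proposition}[Hultman \cite{H05,H07}]\label{hultman}
The poset $\I$ has a rank function $\rho$ with $\rho(e)=0$, and each interval of length two has four elements. The map $x\mapsto x\s$ is an involution of $\I$. We have $x\s\lessdot x$ if $s$ is a descent of $x$, and $x\lessdot x\s$ otherwise. If $x\leq y$ and $s$ is a descent of $y$, then $x\s\leq y$. If $s$ is also a descent of $x$, then $x\s\leq y\s$.
\end{proposition}

We will use two immediate consequences.
\begin{itemize}
\item[(L1)] The map $x\mapsto x\s$ is an isomorphism from the subposet of elements with descent $s$ onto the subposet of elements with ascent $s$. It lowers rank by one.
\item[(L2)] If $x\lessdot y$, and $s$ is an ascent of $x$ and a descent of $y$, then $y=x\s$.
\end{itemize}

Let $\theta$ act on $V$ by permuting the simple roots. For $x\in\I$, the map $\sigma_x=\theta x$ is a linear involution of $V$. Let $V_x^{+}$ and $V_x^-$ be its eigenspaces for $1$ and $-1$. Passing from $x$ to $x\s>x$ either conjugates $\sigma_x$ and adds two to the length, or multiplies $\sigma_x$ by the reflection in a fixed root and adds one. Hence
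\begin{equation}\label{rank}
2\rho(x)=\ell(x)+\dim V_x^--\dim V_e^-.
\end{equation}

The set $\I$ consists of the fixed points of the automorphism $\iota(x)=\theta(x)^{-1}$ of the Bruhat order. For $x\in\I$ we have $\iota(xs_\beta)=xs_{\sigma_x\beta}$. Thus, for $u<w$ in $\I$, the map $\iota$ acts on the labels of the atoms of $[u,w]_W$ by $\sigma_u$, and on those of the coatoms by $-\sigma_w$. By Lemma \ref{flat}(3) and its order dual, both involutions preserve $U(u,w)$. Moreover, $U(u,w)$ meets each of $V_u^+$ and $V_w^-$ nontrivially.

\begin{definition}\label{critical}
An interval $[u,w]$ of $\I$ is \emph{critical} if
\[
\dim\bigl(U(u,w)\cap V_u^+\bigr)=\dim\bigl(U(u,w)\cap V_w^-\bigr)=1.
\]
\end{definition}

We call $\lambda\in V^*$ \emph{invariant at $u$} if $\lambda\circ\sigma_u=\lambda$.

\begin{lemma}\label{signs}
Let $u\leq w$ in $\I$, and let $\lambda$ be invariant at $u$.
\begin{enumerate}
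\item If $a$ is an atom of $[u,w]$, then all atoms of $[u,a]_W$ have the same sign. We call this the sign of $a$. It is zero exactly when $a$ is $\lambda$-flat over $u$.
\item The interval $[u,w]$ has a negative atom if and only if $[u,w]_W$ has one.
\item If $z\in[u,w]$ is $\lambda$-flat over $u$, then $\lambda$ is invariant at $z$, and $[u,w]$ has a negative atom if and only if $[z,w]$ has one.
\item If in addition all atoms of $[z,w]$ are positive, then $z$ is the greatest element of $[u,w]$ that is $\lambda$-flat over $u$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that some but not all atoms of $[u,w]_W$ are negative. The set in Lemma \ref{contractible} is stable under $\iota$, and its order complex has odd Euler characteristic. So $\iota$ fixes a nonempty chain in it, and therefore fixes each element of that chain. This gives $x\in\I$ with $u<x<w$ such that $[u,x]_W$ has a negative atom.

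Applied to $[u,a]_W$ and $\pm\lambda$, this observation proves the first claim of (1). The last claim of (1) follows from Lemma \ref{flat}(3). The same observation gives (2) by induction on $\rho(w)$.

In (3), the element $u^{-1}z$ is a product of reflections fixing $\lambda$, so $\lambda$ is invariant at $z$. Now apply (2) and Lemma \ref{flat}(1).

In (4), Lemma \ref{flat}(2) gives a greatest flat element $z^*$ of $[u,w]_W$. By Lemma \ref{flat}(3), $\iota$ preserves flatness, so $z^*\in\I$. If $z<z^*$, then $[z,w]$ has a zero atom, a contradiction.
\end{proof}

The functional $\mu=\hgt+\hgt\circ\,\sigma_u$ is invariant at $u$, and is positive on the labels of all atoms of $[u,w]_W$. For $\tau\in\mathbb R$, put
\[
\lambda_\tau=\lambda-\tau\mu.
\]
By Lemma \ref{signs}(1), each atom $a$ of $[u,w]$ is zero for exactly one $\lambda_\tau$. We call this $\tau$ the \emph{slope} of $a$. The $\lambda_\tau$-negative atoms are those of slope less than $\tau$.

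\section{Only critical intervals matter}\label{sec:main1}

In this section we assemble a shelling from shellings of shorter intervals. With Section \ref{sec:main2} in mind, we allow the chains to be confined to a subset $L$. Write $\C_L(z,w)$ for the set of maximal chains of $[z,w]$ contained in $L$. If $\lambda$ is invariant at $z$, a \emph{$\lambda$-shelling} of $\C_L(z,w)$ is a shelling along which the sign of the atom weakly increases.

\begin{proposition}\label{sweep}
Let $\lambda$ be invariant at $u$, and suppose that the atoms of $[u,w]$ do not all have the same slope. Let $\{u,w\}\subseteq L\subseteq[u,w]$. Assume the following whenever $\tau$ is the slope of an atom in $L$.
\begin{itemize}
\item[(a)] If $x\in L$ is $\lambda_\tau$-flat over $u$, then every atom of $[x,w]$ outside $L$ is $\lambda_\tau$-positive.
\item[(b)] The set $\C_L(x,y)$ is nonempty for all $x<y$ in $L\setminus\{u\}$.
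\item[(c)] If $z\in(u,w)$ is $\lambda_\tau$-flat over $u$, then $[u,z]$ is shellable and $\C_L(z,w)$ has a $\lambda_\tau$-shelling.
\end{itemize}
Then $\C_L(u,w)$ has a $\lambda$-shelling.
\end{proposition}

\begin{proof}
Let $C\in\C_L(u,w)$, let $\tau$ be the slope of its atom, and let $z$ be its largest element that is $\lambda_\tau$-flat over $u$. Since the slopes are not all equal, $u<z<w$. By (a) we have $[u,z]\subseteq L$.

Let $z^-\lessdot z\lessdot z^+$ be consecutive in $C$. As an atom of $[z,w]$, the element $z^+$ has a nonzero sign $\epsilon$ for $\lambda_\tau$. We call $(\tau,\epsilon,z)$ the \emph{type} of $C$, and we split $C$ into $C^-=C\cap[u,z]$ and $C^+=C\cap[z,w]$.

Order the types by increasing $\tau$. For fixed $\tau$, list first the negative types by weakly increasing $\rho(z)$, then the positive types by weakly decreasing $\rho(z)$. Within a type, order the pairs $(C^-,C^+)$ lexicographically, using fixed shellings from (c). The slope weakly increases along this order, so it remains to verify the criterion of Lemma \ref{local}.

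Let $F$ be a chain, which we may assume contains $u$ and $w$. Let $C$ be $F$-minimal of type $(\tau,\epsilon,z)$, and let $x<y$ be the consecutive elements of $F$ with $x\leq z<y$. Signs and flatness below refer to $\lambda_\tau$.

We first claim that $C^-$ and $C^+$ are the first chains in their shellings containing $F\cap[u,z]$ and $F\cap[z,w]$, respectively. For $C^-$ this follows from Lemma \ref{local}, since changing $C^-$ preserves the type. Now replace $C^+$ by an earlier neighbor. Its atom has sign at most $\epsilon$. If the sign equals $\epsilon$, the type is unchanged. Otherwise $\epsilon$ is positive, and the new chain has the same $\tau$ and either a negative type or a higher $z$. In each case the new chain precedes $C$, which proves the claim.

Together with (a) and (b), the claim gives:
\begin{equation}\label{pos}
\text{if $\epsilon$ is positive, then all atoms of $[z,y]$ are positive.}
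\end{equation}

Next we claim:
\begin{equation}\label{neg}
\text{if $\epsilon$ is negative, then $z=x$.}
\end{equation}
Indeed, $[z^-,z^+]$ then has a negative atom by Lemma \ref{signs}(3), and this atom lies in $L$ by (a). Substitute it for $z$. The resulting neighbor has smaller slope if $z^-=u$, and has type $(\tau,-,z^-)$ otherwise. It precedes $C$, so $z$ must belong to $F$.

We can now recover $C$ from $F$. Let $y_1$ be the least element of $F\setminus\{u\}$. If $y_1\leq z$, then all atoms of $[u,y_1]$ have slope $\tau$. If $z<y_1$, then $[u,y_1]$ has no negative atom, by \eqref{neg}, \eqref{pos} and Lemma \ref{signs}(3). Either way, $\tau$ is the least slope of an atom of $[u,y_1]$. So $F$ determines $\tau$. It then determines $x$, which is its largest flat element, and hence $y$.

If $[u,y]$ has a negative atom, then so does $[z,y]$, and \eqref{pos} and \eqref{neg} give $z=x$. If not, then $\epsilon$ is positive, and $z$ is the greatest flat element of $[u,y]$ by Lemma \ref{signs}(4). So $F$ determines $z$, and by the first claim it determines $C$.
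\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
By induction on length, it suffices to shell a noncritical interval $[u,w]$ whose proper subintervals are all shellable.

We first show that if $u<z<w$ and $\lambda$ is invariant at $z$, then $[z,w]$ has a $\lambda$-shelling. If all atoms of $[z,w]$ have the same slope, any shelling will do. Otherwise Proposition \ref{sweep} applies with $L=[z,w]$, by downward induction on $z$.

Now put $U=U(u,w)$, and suppose that $\dim(U\cap V_u^+)\geq2$. Choose $\lambda$, invariant at $u$, whose restriction to $U\cap V_u^+$ is not a multiple of $\mu$. If all atoms of $[u,w]$ had slope $\tau$, then $\lambda_\tau$ would vanish on $U$, by Lemma \ref{signs}(2) for $\pm\lambda_\tau$ and Lemma \ref{flat}(3). So the slopes are not all equal, and Proposition \ref{sweep} shells $[u,w]$.

In the remaining case $\dim(U\cap V_w^-)\geq2$, and we read all chains downward. Lemmas \ref{contractible} and \ref{flat} hold for coatoms, because Proposition \ref{dyer} holds in both directions. Lemma \ref{signs} and Proposition \ref{sweep} then hold for coatoms with the same proofs, with $-\sigma_w$ in place of $\sigma_u$. The preceding argument applies.
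\end{proof}

To use the theorem, we need to know how long a critical interval can be. Let $[u,w]$ be critical, let $U=U(u,w)$, and put $r=\dim U$. Let $G$ be the group generated by the reflections in $\Phi_U=\Phi\cap U$.

We recall some facts from \cite{Dyer90,Dyer91}. The group $G$ is a Coxeter group with positive roots $\Phi_U^+=\Phi^+\cap U$, and it has rank at most two if $r\leq2$. The coset $uG$ has a unique element $c$ with $c\Phi_U^+\subseteq\Phi^+$. The map $g\mapsto cg$ preserves Bruhat order. For $x=cg$, the length of $g$ in $G$ is
\[
n(x)=\#\{\beta\in\Phi_U^+\mid \sigma_x\beta\notin\Phi^+\},
\]
where $\sigma_x=\theta x$ as before.

It follows that a cover in $[u,w]_W$ comes from a cover in $G$, so $\ell(w)-\ell(u)=n(w)-n(u)$. Also, $\sigma_u$ and $\sigma_w$ agree on $V/U$. With \eqref{rank}, this gives
\begin{equation}\label{length}
\dim V_w^--\dim V_u^-=2-r,\qquad 2\bigl(\rho(w)-\rho(u)\bigr)=n(w)-n(u)+2-r.
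\end{equation}

If $r\leq2$, then every antichain of $G$, and hence every rank of $[u,w]$, has at most two elements. The order complex of $(u,w)$ is then a join of $0$-spheres, so it is shellable. If $r\geq 3$, then $\dim V_w^-<\dim V_u^-$. We obtain the following.

\begin{corollary}
If $x\mapsto\dim V_x^-$ is weakly increasing on an interval of $\I$, then that interval is shellable.
\end{corollary}

\begin{corollary}\label{weyl}
If $W$ is finite and has no factor of type $H_3$ or $H_4$, then every interval of $\I$ is shellable.
\end{corollary}

\begin{proof}
Let $[u,w]$ be critical with $r\geq3$. The labels of the coatoms of $[u,w]_W$ span $U$, and each is moved by the reflection $\sigma_w|_U$. A reflection preserving $\Phi_U$ moves roots in only one irreducible component, unless it interchanges two components of rank one. So $\Phi_U$ is irreducible.

An orthogonal reflection preserving $\Phi_U$ is either the reflection in a root or, in type $D_r$ (including $D_3=A_3$), a sign change of one coordinate, up to triality. A sign change makes at most $2r-2$ positive roots negative. Let $N=|\Phi_U^+|$, and let $m$ be the largest number of positive roots made negative by a reflection preserving $\Phi_U$. The values are:
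\[
\begin{array}{c|ccccccc}
 & A_r & B_r & D_r & E_6 & E_7 & E_8 & F_4\\ \hline
N & r(r+1)/2 & r^2 & r(r-1) & 36 & 63 & 120 & 24\\
m & 2r-1 & 4r-5 & 4r-7 & 21 & 33 & 57 & 15
\end{array}
\]
Both $\sigma_w|_U$ and $-\sigma_u|_U$ are such reflections, so $n(w)\leq m$ and $n(u)\geq N-m$. In each column $2m-N+2-r\leq4$. By \eqref{length}, the interval has length at most two, so it is shellable.
\end{proof}

\section{$\HH(u,y)$ is shellable}\label{sec:main2}

We begin with a lemma valid for any twisted Coxeter system. It lets us discard the chains that use an edge of the matching $x\mapsto x\s$.

\begin{lemma}\label{descent}
Let $u<w$ in $\I$ have a common descent $s$, and let $D$ be the set of elements of $[u,w]$ with descent $s$. Suppose that $[u,x]$ is shellable for all $x\in[u,w]\setminus D$, and that $\C_D(z,w)$ has a shelling for all $z\in D$. Then $[u,w]$ is shellable.
\end{lemma}

\begin{proof}
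If a maximal chain is not contained in $D$, let $x$ be its largest element outside $D$. By (L2), the chain consists of a maximal chain of $[u,x]$ followed by a member of $\C_D(x\s,w)$.

List $\C_D(u,w)$ first, in a shelling order. List the other chains by weakly increasing $\rho(x)$, keeping those with the same $x$ together. For fixed $x$, order them lexicographically using the two given shellings.

Let $C$ be $F$-minimal and not contained in $D$, and let $x^-\lessdot x$ in $C$. By (L2), the other element of $(x^-,x\s)$ lies in $D$. Substituting it for $x$ gives an earlier neighbor, so $x\in F$. Thus $F$ determines whether an $F$-minimal chain lies in $D$, and if it does not, $F$ determines $x$. Lemma \ref{local}, applied to the given shellings, now determines the chain.
\end{proof}

Next we realize $\HH(u,y)$ among the twisted involutions of a larger group. Adjoining free generators is a device used by Bao and He \cite{BH} for face posets in total positivity. Let $\widehat W=W*\langle t\rangle$ be the free product with a new simple reflection $t$, and set $\theta(t)=t$. In the rest of this section, intervals without a subscript are taken among the twisted involutions of $\widehat W$.

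For $b\in W$, put $\hat b=\theta(b)^{-1}tb$. The subword property shows the following.
\begin{itemize}
\item We have $\hat b\leq\hat c$ if and only if $b\leq c$. Also $\rho(\hat b)=\ell(b)+1$, and $\hat b\,\s=\widehat{bs}$ for $s\in S$.
\item The greatest element of $W$ below $\hat b$ is $\pi(b)$.
\item Every twisted involution below $\hat y$ either lies in $W$ or equals $\hat b$ for some $b\leq y$.
\end{itemize}
So $\HH(u,y)$ is obtained from $[u,\hat y]$ by deleting the elements of $W\setminus\{u\}$. In particular, $\HH(\pi(y),y)$ is the whole interval
\[
H(y)=[\pi(y),\hat y].
\]
If $b\lessdot bs_\beta$ in $W$, then $\hat bs_\beta$ is an atom of the Bruhat interval of $\widehat W$ from $\hat b$ to $\widehat{bs_\beta}$. So for $\lambda$ invariant at $\hat b$, the atom $\widehat{bs_\beta}$ has the sign of $\lambda(\beta)$.

The next lemma refines the shellability of parabolic quotients \cite{BW}.

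\begin{lemma}\label{quotient}
Let $W^s=\{b\in W\mid bs>b\}$, let $b\leq c$ in $W^s$, and suppose that $\lambda(\alpha_s)>0$. The maximal chains of $[b,c]_W$ contained in $W^s$ form a nonempty set. It has a shelling along which the sign of the first label weakly increases.
\end{lemma}

\begin{proof}
Let $h$ be the sum of the coordinates other than that of $\alpha_s$. Order the roots $\beta\neq\alpha_s$ by $\lambda(\beta)/h(\beta)$, breaking ties lexicographically by $\beta/h(\beta)$, and put $\alpha_s$ last. Since $\lambda(\alpha_s)>0$, this is a reflection order.

A saturated chain can leave $W^s$ only through a cover labeled $\alpha_s$. An increasing chain can use this label only in its last step. Hence the increasing chain between two elements of $W^s$ stays in $W^s$. The labels therefore restrict to an EL-labeling of $[b,c]_W\cap W^s$, and the lexicographic order is the required shelling.
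\end{proof}

\begin{proposition}\label{cell}
$H(y)$ is shellable for every $y\in W$.
\end{proposition}

\begin{proof}
We use induction on $\ell(y)$, the case $y=e$ being trivial. Choose $s\in S$ with $c=ys<y$, and put $u=\pi(y)$ and $v=u\s$. Proposition \ref{hultman} gives $v\leq\hat y$. By maximality of $u$, this forces $v<u$, and then $v\leq\hat c$.

We apply Lemma \ref{descent} to $H(y)=[u,\hat y]$. An element outside $D$ has the form $\hat b$ with $b<y$, and $[u,\hat b]=H(b)$ is shellable by induction. Let $L$ be the set of elements of $[v,\hat c]$ with ascent $s$. By (L1), it remains to shell $\C_L(z,\hat c)$ for each $z\in L$.

Every element of $L$ other than $v$ has the form $\hat b$, and for these Lemma \ref{quotient} applies. So let $z=v$.

If $u\not\leq\hat c$, then $\pi(c)=v$. An element above $v$ with descent $s$ lies above $u$, so $L=H(c)$, and we are done by induction.

Suppose that $u\leq\hat c$. Let $\lambda$ be minus the coefficient of $\alpha_t$, which is invariant at $v$. The atom $u$ of $[v,\hat c]$ has slope zero. There is at least one other atom, since the interval has length at least two. Every other atom lies outside $W$, so it is not $\lambda$-flat over $v$. As no label is positive, its slope $\tau$ is negative. For such $\tau$,
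\[
\lambda_\tau(\alpha_s)=-\tau\mu(\alpha_s)>0.
\]

We check the hypotheses of Proposition \ref{sweep}. For $x\in L$, the only possible atom of $[x,\hat c]$ outside $L$ is $x\s$, by (L2). It has the sign of $\lambda_\tau(\alpha_s)$, so (a) holds. Condition (b) follows from Lemma \ref{quotient}.

For (c), let $z'>v$ be $\lambda_\tau$-flat over $v$. Then $z'\not\geq u$, so $z'=\hat b$ with $\pi(b)=v$. Thus $[v,z']=H(b)$ is shellable by induction, and Lemma \ref{quotient} gives a $\lambda_\tau$-shelling of $\C_L(z',\hat c)$. Hence $\C_L(v,\hat c)$ has a shelling.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Identify $\HH(u,y)$ with the subset $L$ of $[u,\hat y]$ consisting of $u$ and the elements outside $W$. Again let $\lambda$ be minus the coefficient of $\alpha_t$. Atoms of $[u,\hat y]$ in $W$ have slope zero, and atoms in $L$ have negative slope.

If $\hat b>u$, then $\hat b$ is not $\lambda$-flat over $u$. By Lemmas \ref{flat}(3) and \ref{signs}(2), the interval $[u,\hat b]$ has a negative atom. So every minimal element of $L\setminus\{u\}$ covers $u$. Since $L\setminus\{u\}$ is closed upward in $[u,\hat y]$, the poset $L$ is graded, with set of maximal chains $\C_L(u,\hat y)$.

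If $u=\pi(y)$, apply Proposition \ref{cell}. Otherwise both zero and negative slopes occur, and we apply Proposition \ref{sweep}. Conditions (a) and (b) hold because $L\setminus\{u\}$ is closed upward and the atoms outside $L$ have the largest slope.

For (c), let $\tau<0$ and let $z>u$ be $\lambda_\tau$-flat over $u$. Then $[u,z]$ has no atom in $W$. So $z=\hat b$ and $[u,z]=H(b)$, which is shellable by Proposition \ref{cell}. Finally, $[z,\hat y]\cong[b,y]_W$ has a $\lambda_\tau$-shelling, by Proposition \ref{dyer} for the reflection order attached to $\lambda_\tau$ in Section \ref{bruhat}.
\end{proof}

\begin{remark}
Suppose that $W$ is finite, $\theta=1$, and $w_0$ acts as $-1$ on $V$. In the geometric representation of $\widehat W$, the element $w_0$ has a one-dimensional fixed space, and $\widehat{w_0}$ is a reflection. So $H(w_0)$ is critical. By \eqref{rank}, its length is $1+(\ell(w_0)-|S|)/2$, which equals $57$ in type $E_8$.
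\end{remark}

By Theorem \ref{main1}, the shellability of all Bruhat intervals of twisted involutions is equivalent to the following statement, which we have not been able to prove.

\begin{conjecture}
Every critical interval is shellable.
\end{conjecture}

\end{document}
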